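\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the diffusion limit for the\\
Moran model with random resampling rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-type Moran model in which $N$ individuals resample at
i.i.d.\ rates with law $\P$. Athreya, den Hollander and R\"ollin showed that, on
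time scale $N$, the empirical distribution of the rates of the type-$1$
individuals converges in the Meyer-Zheng topology to $\P$ times a Fisher-Wright
diffusion, provided $\P$ is discrete and meets certain tail and moment
conditions. We give a short proof, based on a maximum principle for the
two-point function. It needs only $\int r^{-1}\,\P(\dd r)<\infty$, and so it
also settles their conjecture that discreteness can be dropped.
\end{abstract}

\section{Introduction}

In the classical Moran model all individuals resample at the same rate, and the
frequency of a type is a one-dimensional Markov process with a diffusion limit.
When the rates differ, this frequency is in general neither Markov nor a
martingale. To recover the diffusion limit one must show that the population
quickly forgets any relation between rate and type. The purpose of this paper is
to show that this takes only a few lines.

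\subsection{The two-type Moran model with random resampling rates}

Let $\P$ be a probability distribution on $\R_+=(0,\infty)$, and let
$R=(R_i)_{i\in\N}$ have law $\P^{\otimes\N}$. The population is
$[N]=\{1,\dots,N\}$, and each individual has type $0$ or $1$. At rate $R_i$,
individual $i$ copies the type of a uniformly chosen member of $[N]$, which may
be $i$ itself. The setting is \emph{quenched}: $R$ is frozen, and the initial
types are fixed in an arbitrary way that may depend on $R$. Write $x_i(t)$ for
the type of $i$ at time $Nt$, and put
\begin{equation}
\cE^N=\frac1N\sum_{i\in[N]}\delta_{R_i},\qquad
Y^N(t)=\frac1N\sum_{i\in[N]}x_i(t)\,\delta_{R_i}.
\end{equation}
Both belong to $\cM_{\le1}$, the space of sub-probability measures on $\R_+$.

\subsection{Earlier work}

Masuda, Gibert and Redner \cite{MGR10} studied this dynamics under the name
\emph{heterogeneous voter model}. They noted that the type frequency with
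weights $1/R_i$ is conserved in mean, and argued heuristically that the
frequencies at different rates merge and then evolve as in a homogeneous
population. Driessen \cite{D22} considered finitely many rates. Athreya, den
Hollander and R\"ollin \cite{AHR25} proved the limit theorem for discrete $\P$
with a finite inverse moment, subject to a further condition on the sampled
rates \cite[Assumption~1.1]{AHR25}. They group the individuals by rate,
construct a Lyapunov function, compare two projections onto the limiting
submanifold, and pass from finite-dimensional distributions to paths by a
coupling. For general finite voter models, Chen, Choi and Cox \cite{CCC16}
reduced the convergence of the weighted frequency to that of its quadratic
variation, which they control through the mixing and meeting times of the dual
chains.

We take the weighted frequency from these papers, and Section~\ref{sec:diff}
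follows the martingale scheme of \cite{CCC16}, although none of their results is
used. It is also classical that the two-point function of a voter model solves a
closed linear equation (see \cite[Chapter~V]{L85}). The new step is in
Section~\ref{sec:hom}: after a time average, the \emph{maximum principle} shows
that the solution is almost constant off the diagonal. This one estimate
replaces the grouping, the Lyapunov function, the projections and the tail
conditions.

\subsection{Main theorem}

We keep only one of the hypotheses of \cite{AHR25}.

\begin{assumption}\label{ass}
$1/D=\int_{\R_+}r^{-1}\,\P(\dd r)$ is finite.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following holds for $\P^{\otimes\N}$-almost
every $R$. If\/ $Y^N(0)\to\nu$ weakly, then
\begin{equation}
\lim_{N\to\infty}\cL[Y^N]=\cL\big[(S(t)\,\P)_{t\ge0}\big]
\quad\text{in the Meyer-Zheng topology},
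\end{equation}
where $\cL$ denotes law and $S$ is the Fisher-Wright diffusion with diffusion
constant $D$, i.e., with generator $Ds(1-s)\,\dd^2/\dd s^2$:
\begin{equation}\label{FW}
\dd S(t)=\sqrt{2D\,S(t)(1-S(t))}\,\dd W(t),\qquad
S(0)=s_0=D\int_{\R_+}r^{-1}\,\nu(\dd r).
\end{equation}
Here $W$ is a standard Brownian motion and $\cM_{\le1}$ carries the weak
topology. For discrete $\P$ the weak topology may be replaced by the $\ell^1$-
or the $\ell^2$-distance between the vectors of atoms.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{AHR25}, with two constants
corrected as explained next. Since $\P$ need not be discrete, it also proves the
conjecture in \cite[Remark~1.3]{AHR25}. (All references to \cite{AHR25} are to
the arXiv version.)
\end{remark}

\begin{remark}
The statement in \cite{AHR25} displays \eqref{FW} without the factor $2$ and
with $S(0)=\nu(\R_+)$. Both are slips. The proof given there derives the
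generator $Ds(1-s)\,\dd^2/\dd s^2$, and does so for the weighted frequency,
whose initial value tends to $s_0$. So \eqref{FW} is the limit which that proof
identifies. Neither correction can be avoided. For $\P=\delta_1$ the frequency
$y$ jumps by $\pm1/N$, each at rate $N^2y(1-y)$, so its variance rate is
$2y(1-y)$. For $\P=\frac12(\delta_1+\delta_2)$, with type $1$ initially given to
the individuals of rate $1$, we have $\nu(\R_+)=\frac12$, whereas the limit has
mean mass $s_0=\frac23$ at all times. The two initial values agree when $\nu$ is
a multiple of $\P$.
\end{remark}

\section{Definitions and notation}

We write $y(\varphi)=\int\varphi\,\dd y$. Sums over $i,j,l$ run over $[N]$, and
$\E$ is expectation over the dynamics for fixed $R$.

\subsection{The random process}

The process $x(t)=(x_i(t))_{i\in[N]}$ is a Markov chain on $\{0,1\}^N$ with
generator
\begin{equation}\label{gen}
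(L^NF)(x)=\sum_{i,l}R_i\,\big[F(x^{i\leftarrow l})-F(x)\big],
\end{equation}
where $x^{i\leftarrow l}$ is $x$ with $x_i$ replaced by $x_l$. Define the time
average
\begin{equation}
\langle F\rangle=\int_0^\infty\E[F(x(t))]\,\e^{-t}\,\dd t.
\end{equation}
Since $\frac{\dd}{\dd t}\E[F(x(t))]=\E[(L^NF)(x(t))]$, integration by parts
gives $\langle L^NF\rangle=\langle F\rangle-F(x(0))$. In particular,
\begin{equation}\label{dynkin}
|\langle L^NF\rangle|\le1\qquad\text{whenever }0\le F\le1.
\end{equation}

\subsection{The Meyer-Zheng topology}\label{sec:MZ}

Weak convergence in $\cM_{\le1}$ is metrised by
\begin{equation}\label{d}
d(y,y')=\sum_{k\in\N}2^{-k}\,|y(\varphi_k)-y'(\varphi_k)|
\end{equation}
for a suitable sequence of continuous functions $\varphi_k\colon\R_+\to[0,1]$.
The Meyer-Zheng topology on c\`adl\`ag paths is the topology of convergence in
measure (see \cite[Lemma~1]{MZ84} and \cite[Section~4]{K91}), and is given by
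the separable metric
\begin{equation}
\rho(w,w')=\int_0^\infty d(w(t),w'(t))\,\e^{-t}\,\dd t.
\end{equation}
Skorohod convergence implies pointwise convergence outside a countable set of
times, and hence implies convergence in $\rho$. For discrete
$\P=\sum_k\mu_k\delta_{r_k}$, with distinct $r_k$, we also use $\rho$ with $d$
replaced by $d_1(y,y')=\sum_k|y(\{r_k\})-y'(\{r_k\})|$, on measures carried by
the atoms of $\P$.

\section{Proof of the main theorem}

Section~\ref{sec:key} reduces Theorem~\ref{thm:main} to a lemma, whose two parts
are proved in Sections~\ref{sec:hom} and~\ref{sec:diff}.

\subsection{Definitions and a key lemma}\label{sec:key}

Put
\begin{equation}
\frac1{D_N}=\frac1N\sum_i\frac1{R_i},\qquad
\pi_i=\frac{D_N}{NR_i},\qquad
\eps_N=\max_{i\in[N]}\pi_i.
\end{equation}
Thus $\sum_i\pi_i=1$ and $\eps_N\ge1/N$. The plain and the weighted frequency of
type $1$ are
\begin{equation}
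\bar x=\frac1N\sum_ix_i,\qquad M^N=\sum_i\pi_ix_i.
\end{equation}
We regard $\bar x$, $M^N$ and $Y^N$ both as functions of $x$ and, when evaluated
at $x(t)$, as processes. By the strong law of large numbers, almost every $R$
satisfies
\begin{equation}\label{lln}
d(\cE^N,\P)\to0,\qquad D_N\to D,\qquad\eps_N\to0,
\end{equation}
and also $d_1(\cE^N,\P)\to0$ if $\P$ is discrete. (For the third limit, the
convergence of $1/D_N$ forces $R_N^{-1}=o(N)$, and hence
$\max_{i\in[N]}R_i^{-1}=o(N)$.) Fix such an $R$, and let
$\eta_N=(10+12/D_N)\,\eps_N$, which tends to zero.

\begin{lemma}\label{lem:key}
{\rm(a)} For every $N$, every initial configuration and every Borel function
$\varphi\colon\R_+\to[0,1]$,
\begin{equation}
\Big\langle\big(Y^N(\varphi)-M^N\cE^N(\varphi)\big)^2\Big\rangle\le\eta_N.
\end{equation}
{\rm(b)} If\/ $Y^N(0)\to\nu$ weakly, then $M^N$ converges in law to $S$ in the
Skorohod topology.
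\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), \eqref{d} and the Cauchy-Schwarz inequality,
\begin{equation}\label{close}
\E\big[\rho(Y^N,M^N\P)\big]
\le\big\langle d(Y^N,M^N\cE^N)\big\rangle+d(\cE^N,\P)
\le\sqrt{\eta_N}+d(\cE^N,\P)\to0.
\end{equation}
By (b) and the continuous mapping theorem, $M^N\P$ converges in law to $S\,\P$
with respect to $\rho$. By \eqref{close}, so does $Y^N$.

For discrete $\P$ the same argument works with $d_1$. Indeed, $Y^N(\{r_k\})$ and
$M^N\cE^N(\{r_k\})$ both lie in $[0,\cE^N(\{r_k\})]$, so (a) with
$\varphi=1_{\{r_k\}}$ and dominated convergence give
\[
\big\langle d_1(Y^N,M^N\cE^N)\big\rangle
\le\sum_k\big(\sqrt{\eta_N}\wedge\mu_k\big)+d_1(\cE^N,\P)\to0.
\]
The $\ell^2$-distance is at most $d_1$. Convergence of $Y^N(0)$ in either
distance implies weak convergence, because $Y^N(0)\le\cE^N$ and
$d_1(\cE^N,\P)\to0$.
\end{proof}

\subsection{Homogenisation}\label{sec:hom}

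\begin{proof}[Proof of Lemma~\ref{lem:key}(a)]
Consider the following numbers, all in $[0,1]$:
\[
u_{ij}=\langle x_ix_j\rangle,\qquad
v_i=\frac1N\sum_ju_{ij}=\langle x_i\bar x\rangle,\qquad
c=\sum_j\pi_jv_j.
\]
We show that $u_{ij}$ is close to $c$ for all $i\ne j$. Since $NR_i=D_N/\pi_i$,
\eqref{gen} gives
\[
L^N(x_ix_j)=\frac{D_N}{\pi_i}(\bar x-x_i)\,x_j
+\frac{D_N}{\pi_j}(\bar x-x_j)\,x_i,\qquad i\ne j.
\]
By \eqref{dynkin}, it follows that
$|(v_j-u_{ij})/\pi_i+(v_i-u_{ij})/\pi_j|\le1/D_N$. Multiplying by
$\pi_i\pi_j/(\pi_i+\pi_j)$, which is at most $\pi_j$, we get
\begin{equation}\label{pair}
\bigg|\frac{\pi_iv_i+\pi_jv_j}{\pi_i+\pi_j}-u_{ij}\bigg|\le\frac{\pi_j}{D_N},
\qquad i\ne j.
\end{equation}
For $j=i$ the left-hand side is at most $1$. Sum over $j$ and use
$\sum_ju_{ij}=Nv_i$, to obtain
\begin{equation}\label{sum}
\bigg|\sum_j\frac{\pi_j\,(v_j-v_i)}{\pi_i+\pi_j}\bigg|\le1+\frac1{D_N},
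\qquad i\in[N].
\end{equation}
Now choose $i$ such that $v_i$ is maximal or minimal. Then all terms in
\eqref{sum} have the same sign, and their denominators are at most $2\eps_N$.
Therefore
\[
|c-v_i|=\sum_j\pi_j\,|v_j-v_i|\le(2+2/D_N)\,\eps_N.
\]
As this bound on $|c-v_i|$ holds for the two extreme values, it holds for every
$i$. The fraction in \eqref{pair} is a convex combination of $v_i$ and $v_j$,
and so
\begin{equation}\label{flat}
|u_{ij}-c|\le(2+3/D_N)\,\eps_N,\qquad i\ne j.
\end{equation}

Finally, $Y^N(\varphi)-M^N\cE^N(\varphi)=\sum_ia_ix_i$ with
$a_i=\varphi(R_i)/N-\cE^N(\varphi)\,\pi_i$. These coefficients satisfy
$\sum_ia_i=0$, $\sum_i|a_i|\le2$ and $|a_i|\le\eps_N$. Using \eqref{flat} off
the diagonal and $|u_{ii}-c|\le1$ on it, we conclude that
\[
\Big\langle\Big(\sum_ia_ix_i\Big)^2\Big\rangle
=\sum_{i,j}a_ia_j\,(u_{ij}-c)
\le4\,(2+3/D_N)\,\eps_N+2\eps_N=\eta_N.\qedhere
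\]
\end{proof}

\subsection{Diffusion approximation}\label{sec:diff}

We use the textbook criterion for convergence of martingales to a diffusion, in
the following special case.

\begin{lemma}[{\cite[Chapter~7, Theorem~4.1]{EK86}}]\label{lem:EK}
Let $g\colon\R\to[0,\infty)$ be continuous, and suppose that the martingale
problem for $\frac12g(s)\,\dd^2/\dd s^2$ is well posed. For each $N$, let $M^N$
be a c\`adl\`ag martingale and $A^N$ a continuous non-decreasing adapted process
such that $(M^N)^2-A^N$ is a martingale. Suppose that $M^N(0)\to s_0$, that the
jumps of $M^N$ are bounded by constants tending to zero, and that for every
$T>0$
\begin{equation}\label{bracket}
\sup_{t\le T}\Big|A^N(t)-\int_0^tg(M^N(s))\,\dd s\Big|\to0
\quad\text{in probability}.
\end{equation}
Then $M^N$ converges in law, in the Skorohod topology, to the solution of the
martingale problem started at $s_0$.
\end{lemma}

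\begin{proof}[Proof of Lemma~\ref{lem:key}(b)]
Take $g(s)=2D\,[s(1-s)]^+$. Since $\sqrt g$ is bounded and $\frac12$-H\"older,
the martingale problem is well posed \cite{YW71}, and its solution from $s_0$ is
\eqref{FW}. From \eqref{gen} and $R_i\pi_i=D_N/N$ we get
\begin{align*}
L^NM^N&=\frac{D_N}N\sum_{i,l}(x_l-x_i)=0,\\
L^N\big[(M^N)^2\big]&=\frac{D_N}N\sum_{i,l}\pi_i\,(x_l-x_i)^2
=D_N\big(M^N+\bar x-2M^N\bar x\big)\\
&=\frac{D_N}D\,g(M^N)+D_N\,(1-2M^N)(\bar x-M^N).
\end{align*}
So $M^N$ is a martingale with jumps of size at most $\eps_N$, and for $A^N$ we
may take the time integral of $L^N[(M^N)^2]$. By part (a) with $\varphi=1$, the
expectation of the supremum in \eqref{bracket} is at most
\[
T\,|D_N-D|+D_N\,\e^T\big\langle|\bar x-M^N|\big\rangle
\le T\,|D_N-D|+D_N\,\e^T\sqrt{\eta_N}\to0.
\]

It remains to check that $M^N(0)=D_N\int r^{-1}\,Y^N(0)(\dd r)$ tends to $s_0$.
Let $\psi_K(r)=r^{-1}\wedge K$. Because $Y^N(0)\le\cE^N$,
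\[
0\le M^N(0)-D_N\,Y^N(0)(\psi_K)\le1-D_N\,\cE^N(\psi_K).
\]
As $\psi_K$ is bounded and continuous, every limit point of $M^N(0)$ lies
between $D\nu(\psi_K)$ and $D\nu(\psi_K)+1-D\,\P(\psi_K)$. By monotone
convergence, both bounds tend to $s_0$ as $K\to\infty$. Lemma~\ref{lem:EK} now
gives the claim.
\end{proof}

\end{document}
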